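\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\one}{\mathbf 1}

\title{\bf Sharp Forward and Backward Pathwise Taylor Expansions
for It\^o Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

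\begin{abstract}
Buckdahn, Ma and Zhang proved that an It\^o random field on $\R^{d'}$ with
$m+2$ derivatives in time, path and space has a pathwise Taylor expansion of
order $m$. We determine the optimal size of the remainder under a weaker,
Sobolev type hypothesis. Suppose that the field has $m+1$ derivatives in
$L^p_tL^q_x$ almost surely, and that $\alpha=1-2/p-d'/q>0$. Then the forward
remainder is uniformly $O(\rho^{m+\alpha})$, where $\rho$ is the parabolic
distance. This is the exponent of the deterministic Morrey inequality, and no
logarithm and no moment is lost. The backward remainder is larger by a factor
$|\log\rho|^{m/2}$. We show that neither bound can be improved. We also treat
bounded derivatives and solutions of fully nonlinear stochastic PDEs.
\end{abstract}

\noindent{\bf Keywords.} Path derivatives, pathwise Taylor expansion, Morrey
inequality, modulus of continuity, stochastic partial differential equations.

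\smallskip
\noindent{\it AMS Mathematics subject classification:} 60H05, 60H15, 60G17, 46E35.

\section{Introduction}

This paper concerns the local behaviour of an It\^o random field
\[
u(t,x)=u_0(x)+\int_0^t b(s,x)\,ds+\int_0^t\sigma(s,x)\cdot dB_s,
\qquad x\in\R^{d'},
\]
driven by a $d$-dimensional Brownian motion $B$. Solutions of stochastic PDEs
are the main examples. The Taylor expansion of order $m$ reads
\begin{equation}\label{intro}
u(t+\delta,x+h)=\sum_{|\theta|+|\ell|\le m}\pa_x^\ell u^\theta(t,x)\,
\frac{h^\ell}{\ell!}\,\cI^\theta_{t,t+\delta}+R_m .
\end{equation}
Here the $u^\theta$ are iterated derivatives in time and path, in the spirit of
Dupire, and the $\cI^\theta$ are iterated Stratonovich integrals. A time
derivative counts twice. The expansion is called forward if $\delta\ge0$ and
backward if $\delta<0$. For use in the theory of viscosity solutions, $R_m$
has to be estimated at all points $(t,x)$ simultaneously, outside a single null set.

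Second order expansions of this kind were obtained by Buckdahn and Ma \cite{BM}
and by Buckdahn, Bulla and Ma \cite{BBM}. The result for all orders and
dimensions is due to Buckdahn, Ma and Zhang \cite[Theorem 5.2]{BMZ}. Put
$\rho=(|\delta|+|h|^2)^{1/2}$. They assume that every derivative $v$ of order at
most $m+2$ satisfies $\sup_t\E\sup_x|v(t,x)|^{p}<\infty$ locally, and prove that
$\sup|R_m|/\rho^{m+\alpha}$ has moments of all orders below $p$, provided that
\begin{equation}\label{old}
0<\alpha<1-\frac{(m+1)d'+2}{p}.
\end{equation}

The purpose of this paper is to find the optimal estimate. We ask for only $m+1$
derivatives, lying almost surely in $L^p(0,1;L^q(\R^{d'}))$. The drifts of the
path derivatives of order $m$ may be distributions, in $L^p(0,1;W^{-1,q})$.
Denote by $N$ the resulting random Sobolev norm. Our main result, Theorem
\ref{thm:field}, states that, with
\[
\alpha=1-\frac2p-\frac{d'}q>0,
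\]
one has almost surely, for all $t,x$ and $\rho\le1$,
\begin{equation}\label{new}
|R_m|\le
\begin{cases}
K_+\,\rho^{m+\alpha},&\delta\ge0,\\[2pt]
K_-\,\rho^{\alpha}\big(|\delta|\log(e/|\delta|)+|h|^2\big)^{m/2},&\delta<0,
\end{cases}
\end{equation}
with finite random constants $K_\pm$. Three features deserve mention.
First, the exponent is critical and is attained. The loss $2/p+d'/q$ does not
grow with $m$, and under the hypothesis of \cite{BMZ} the condition \eqref{old}
can be replaced by $\alpha<1-2/p$. Second, the forward constant obeys the
Burkholder type inequality $\E K_+^r\le C\,\E N^r$ for every $r>0$, while the
almost sure bounds need no moments at all. Finally, the two directions of time
really differ. Theorem \ref{thm:sharp} shows that neither line of \eqref{new} can
be improved by any factor tending to zero, and that for $m\ge1$ the inequality
$\E K_-^r\le C\,\E N^r$ is false.

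Let us describe related work. Expansions such as \eqref{intro} have been developed
in rough path form by Keller and Zhang \cite{KZ} and by Dause, Friz, Jentzen and
Song \cite{DFJS}; the latter paper also has a higher order Kolmogorov criterion.
Expansions for pathwise differentiable functionals appear in \cite{DT,AC}.
Cont and Khaledian \cite{CK} work with weak vertical derivatives and estimate the
remainder in mean square. For $m=0$, \eqref{new} is a H\"older embedding for
the spaces of Krylov \cite{Kr}. Such embeddings have been studied extensively,
see \cite{Kr,NVW,OV,CW}, and we claim no novelty for that case. Closest to our
forward estimate for processes are the Besov norm inequalities for martingales
and martingale paraproducts of Friz and Seeger, with Zorin-Kranich \cite{FS}.
Hairer and Labb\'e \cite{HL} prove Besov embeddings for modelled distributions.
There the model is measured in a H\"older norm, which for Brownian motion costs a
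small power of $\rho$. To our knowledge, the estimates \eqref{new} for random
fields with $m\ge1$, and the exact gap between the forward and backward
remainders, are new.

Several tools are borrowed. The reversal identity \eqref{reversal} is, for
processes, in \cite[Lemma 6.2]{BMZ}. Lemma \ref{lem:sum} uses the device of
Hedberg \cite{He}, and Lemma \ref{lem:tail} is a variant of Lenglart's domination
argument \cite{Le}. Stopping at dyadic levels, as in Lemma \ref{lem:product}, is a
familiar technique for martingale paraproducts; compare \cite{FZ}.

The paper proceeds as follows. Section 2 contains definitions and three
elementary lemmas. Section 3 explains, at first order, why the direction of time
matters. Sections 4 and 5 prove the estimates for processes and for random
fields. Section 6 treats bounded derivatives, and Section 7 proves optimality.
Section 8 gives an application to stochastic PDEs, and Section 9 returns to the
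setting of \cite{BMZ}.

\section{Preliminaries}

We work on a filtered probability space satisfying the usual conditions, with
a $d$-dimensional $(\cF_t)$-Brownian motion $(B_t)_{t\ge0}$, and we set $B^0_t=t$.
Expansions take place on the time interval $[0,1]$; longer intervals are covered
by overlapping translates. We write $\|\xi\|_r=(\E|\xi|^r)^{1/r}$ and
\[
\Lambda(\delta)=|\delta|\log(e/|\delta|),\qquad \Lambda(0)=0 .
\]
The function $\Lambda$ increases on $[0,1]$, where $\Lambda(\delta)\ge\delta$.

\subsection{Stochastic and multiple integration}

Let $E$ be a separable Banach space that is $2$-smooth for some equivalent norm.
For $2\le P<\infty$ let $\kappa=\kappa(E,P)\ge\sqrt P$ be a constant such that, for
all progressively measurable $\sigma^i$,
\begin{equation}\label{BDG}
\Big\|\sup_{t\le1}\Big|\sum_{i=1}^d\int_0^t\sigma^i\,dB^i\Big|_E\Big\|_P
\le\kappa\,\Big\|\Big(\int_0^1\sum_{i=1}^d|\sigma^i|_E^2\,dt\Big)^{1/2}\Big\|_P .
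\end{equation}
By \cite{Se} one can take $\kappa=C_{E,d}\sqrt P$. This applies to $\R$ and to
$W^{k,q}(\R^{d'})$ for $k\in\mathbb Z$ and $2\le q<\infty$. The scalar inequality,
with the theorems of Fubini and Minkowski, shows that one can also take
\begin{equation}\label{diag}
\kappa(L^q,q)=C_d\sqrt q .
\end{equation}

A word is a finite sequence $\theta=(\theta_1,\dots,\theta_n)$ in $\{0,\dots,d\}$.
Its weight $|\theta|$ is $n$ plus the number of zeros, and $\eta\theta$ denotes
concatenation. For $s\le t$ put
\[
\cI^\emptyset_{s,t}=1,\qquad
\cI^{\theta i}_{s,t}=\int_s^t\cI^\theta_{s,r}\circ dB^i_r,\qquad
\cI^{(\theta_1,\dots,\theta_n)}_{t,s}=(-1)^n\cI^{(\theta_n,\dots,\theta_1)}_{s,t}.
\]
These are the coordinates of the signature of $(t,B_t)$ and of its inverse; see
\cite{FV}. They have jointly continuous versions which satisfy Chen's relation
\begin{equation}\label{chen}
\cI^\theta_{r,t}=\sum_{\eta\eta'=\theta}\cI^\eta_{r,s}\,\cI^{\eta'}_{s,t}
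\qquad\text{for all $r,s,t$, in any order.}
\end{equation}
Passing to It\^o form and using \eqref{BDG} inductively gives
$\|\sup_{t\le1}|\cI^\theta_{0,t}|\|_P\le C_\theta P^{|\theta|/2}$. By \eqref{chen},
H\"older's inequality and scaling, every interval $J$ therefore satisfies
\begin{equation}\label{Imom}
\Big\|\sup_{s,t\in J}|\cI^\theta_{s,t}|\Big\|_P\le C_\theta\,(P|J|)^{|\theta|/2},
\qquad P\ge2 .
\end{equation}

\subsection{Path derivatives for processes and random fields}

Fix an integer $m\ge0$. A \emph{system of derivatives} of $u$ consists of
progressively measurable processes $u^\theta$, $|\theta|\le m+1$, and $b^\theta$,
$|\theta|\le m$, such that $u^\emptyset=u$, the $u^\theta$ with $|\theta|\le m$ are
continuous, and
\begin{equation}\label{system}
\begin{aligned}
du^\theta&=b^\theta\,dt+\sum_{i=1}^du^{i\theta}\,dB^i &&\text{for }|\theta|\le m,\\
b^\theta&=u^{0\theta}+\frac12\sum_{i=1}^du^{ii\theta}&&\text{for }|\theta|\le m-1 .
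\end{aligned}
\end{equation}
In the notation of \cite{BMZ}, $u^{0\theta}=\pa_tu^\theta$ and
$u^{i\theta}=\pa_{\omega^i}u^\theta$. Derivatives of weight $m+1$ need not be
semimartingales.

\begin{defn}\label{def:proc}
Let $2<p\le\infty$ and $1/\bar p=1/2+1/p$. We write $u\in\cW^{m+1}_p(E)$ if $u$ has an
$E$-valued system of derivatives such that, with
$F=\sum_{|\theta|=m+1}|u^\theta|_E$ and $G=\sum_{|\theta|=m}|b^\theta|_E$,
\[
N=N(u):=\|F\|_{L^p(0,1)}+\|G\|_{L^{\bar p}(0,1)}<\infty\quad\text{a.s.}
\]
\end{defn}

Let $|f|_q$ be the norm of $L^q(\R^{d'})$. For $k\ge0$ put
$|f|_{k,q}=\sum_{|\ell|\le k}|\pa^\ell_xf|_q$, and let $|f|_{-k,q}$ be the infimum of
$\sum|f_\ell|_q$ over all representations $f=\sum_{|\ell|\le k}\pa_x^\ell f_\ell$.

\begin{defn}\label{def:field}
Let $2<p\le\infty$ and $2\le q<\infty$. We write $u\in\cW^{m+1}_{p,q}$ if $u$ has a
system of derivatives with values in $W^{-k,q}(\R^{d'})$, for some $k$, such that
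\[
F:=\sum_{|\theta|\le m+1}|u^\theta|_{m+1-|\theta|,q}
+\sum_{|\theta|\le m}|b^\theta|_{m-1-|\theta|,q}
\]
satisfies $N=N(u):=\|F\|_{L^p(0,1)}<\infty$ a.s.
\end{defn}

For $m=0$ this is a pathwise form of Krylov's space $\cH^1_p$ \cite{Kr}.
For $\nu=(\theta,\ell)$ put $|\nu|=|\theta|+|\ell|$ and $u^\nu=\pa_x^\ell u^\theta$.
If $|\nu|\le m$, then $u^\nu\in\cW^{m+1-|\nu|}_{p,q}$, with derivatives
$\pa_x^\ell u^{\eta\theta}$ and $N(u^\nu)\le CN(u)$. Likewise, in Definition
\ref{def:proc}, $u^\theta\in\cW^{m+1-|\theta|}_p(E)$ and $N(u^\theta)\le N(u)$.

\subsection{The remainder and its reversal}

Suppose that the $u^\nu$, $|\nu|\le m$, are continuous functions. For $z=(t,x)$ and
$z'=(t+\delta,x+h)$ define
\[
X^\nu_{z,z'}=\cI^\theta_{t,t+\delta}\frac{h^\ell}{\ell!},\qquad
R_m(u;z,z')=u(z')-\sum_{|\nu|\le m}u^\nu(z)X^\nu_{z,z'} .
\]
For processes we omit $x,h,\ell$ and write $R_m(u;t,t+\delta)$. This is the remainder
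of \cite{BMZ}. We have
\begin{equation}\label{reversal}
R_m(u;z',z)=-\sum_{|\nu|\le m}R_{m-|\nu|}(u^\nu;z,z')\,X^\nu_{z',z}.
\end{equation}
Indeed, by \eqref{chen} and the binomial formula the sum equals
$\sum_{\nu} u^\nu(z')X^\nu_{z',z}-\sum_\nu u^\nu(z)X^\nu_{z,z}$, and the last sum is $u(z)$.

\subsection{Summation over scales and localization}

For $n\ge0$ let $\cJ_n$ be the set of closed subintervals of $[0,1]$ of length $2^{-n}$
whose endpoints are multiples of $2^{-n-1}$. Put $\cJ=\bigcup_n\cJ_n$. There are fewer than
$2^{n+1}$ intervals in $\cJ_n$, and almost every point lies in at most two of them.
Moreover,
\begin{equation}\label{cover}
\text{if }0\le t-s\le\rho^2\le1,\ \rho>0,\text{ then $[s,t]\subset J$ for some }
J\in\cJ\text{ with }\rho^2\le|J|\le4\rho^2 ,
\end{equation}
for $s,t\in[0,1]$. For $f\ge0$ write $[f]_{p_1,J}=(|J|^{-1}\int_Jf^{p_1}dt)^{1/p_1}$.

\begin{lem}\label{lem:sum}
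If $1\le p_1<p<P<\infty$, then
$\sum_{J\in\cJ}|J|^{P/p}[f]_{p_1,J}^P\le C\|f\|_{L^p(0,1)}^P$.
\end{lem}

\begin{proof}
Assume $\|f\|_{L^p}=1$, and let $M(t)$ be the supremum of $[f]_{p_1,J}$ over all $J\ni t$.
The Hardy--Littlewood theorem gives $\|M\|_{L^p}\le C$. Since also
$[f]_{p_1,J}\le|J|^{-1/p}$, the sum is at most
\[
2\int_0^1\sum_{n\ge0}2^{-n(P/p-1)}\min\big(M(t),2^{n/p}\big)^P\,dt .
\]
The terms with $2^n\le M(t)^p$ equal $2^n$ and add up to at most $2M(t)^p$. The others
form a geometric series whose first term is at most $M(t)^p$.
\end{proof}

\begin{lem}\label{lem:levy}
Let $k\ge1$ and $\mu\ge0$. If $\|X_J\|_{k(n+1)}\le c\,(n+1)^\mu$ for all $n$ and
$J\in\cJ_n$, then
\[
\PP\Big(\sup_n\max_{J\in\cJ_n}(n+1)^{-\mu}|X_J|>y\Big)\le4(c/y)^k,\qquad y>0 .
\]
\end{lem}

\begin{proof}
Put $w=2(c/y)^k$; we may assume $w\le1/2$. By Markov's inequality the probability is
at most $\sum_nw^{n+1}\le2w$.
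\end{proof}

Together with \eqref{Imom} and \eqref{cover}, the lemma gives a random variable
$\Xi\ge1$, with all moments finite, such that
\begin{equation}\label{Xi}
|\cI^\theta_{s,t}|\le\Xi\,\Lambda(t-s)^{|\theta|/2},
\qquad s,t\in[0,1],\ 1\le|\theta|\le m .
\end{equation}

A \emph{localizing pair} $(\tau,A)$ is a stopping time $\tau\le1$ and an event
$A\in\cF_1$ on which $\tau=1$. Given such a pair we put
\[
\hat F=F\one_{[0,\tau]},\qquad\hat G=G\one_{[0,\tau]},\qquad
\pi=\inf_{t\le1}\PP(A\,|\,\cF_t),
\]
using the right-continuous version of the martingale. Then $0\le\pi\le\one_A$, and
Doob's inequality gives $\PP(\pi\le1/2)\le2\PP(A^c)$. We use the convention
$0\cdot\infty=0$.

Let $N_t$ be defined like $N$, with $(0,t)$ in place of $(0,1)$. It is adapted,
nondecreasing and left-continuous. The \emph{pair of level} $\lambda>0$ is
\[
\tau=1\wedge\inf\{t:N_t>\lambda\},\qquad A=\{N\le\lambda\} .
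\]
It satisfies $N_\tau\le N\wedge\lambda$.

\begin{lem}\label{lem:tail}
Let $K$ be a $[0,\infty]$-valued random variable. Suppose that
$\|\pi K\|_P\le C\|N\wedge\lambda\|_P$ for the pair of every level $\lambda$. Then
$K<\infty$ a.s., and $\|K\|_r\le C'\|N\|_r$ for $0<r<P$.
\end{lem}

\begin{proof}
We have
\[
\PP(K>\lambda)\le\PP(\pi\le\tfrac12)+\PP(\pi K>\tfrac\lambda2)
\le2\PP(N>\lambda)+(2C)^P\,\E\big(1\wedge\tfrac N\lambda\big)^P .
\]
The right side tends to zero as $\lambda\to\infty$. Integration against
$r\lambda^{r-1}d\lambda$ gives the moment bound.
\end{proof}

\section{Taylor Expansion for It\^o Processes (First Order Case)}

This section is only motivation and is not used in the proofs. Let $d=1$,
$du=\sigma\,dB$ and $d\sigma=\sigma'dB$, with $\sigma'\in L^p(0,1)$. For $s<t$,
\[
R_1(u;s,t)=\int_s^t\!\!\int_s^r\sigma'\,dB\,dB_r,\qquad
R_1(u;t,s)=-R_1(u;s,t)+(\sigma_t-\sigma_s)(B_t-B_s).
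\]
A function in $L^p$ can reach its critical size $\e^{-2/p}$ on only a few intervals of
length $\e^2$. In the forward remainder, every Brownian increment comes after the value
of $\sigma'$ that it multiplies. So $\sigma'$ cannot select the intervals on which $B$ will
be exceptionally fast, and one expects no logarithm. In the backward remainder, $\sigma'$
can wait until $B$ has made an increment of size $\e\sqrt{\log(1/\e)}$, and become large
immediately afterwards. The product term then picks up the logarithm. Lemma
\ref{lem:product} makes the first observation precise, and Section 7 the second.

\section{Taylor Expansion for It\^o Processes (General Case)}

\begin{thm}\label{thm:proc}
Let $2<p<\infty$, $\alpha=1-2/p$ and $u\in\cW^{m+1}_p(E)$. Then
\[
K_+=\sup_{0\le s<t\le1}\frac{|R_m(u;s,t)|_E}{(t-s)^{(m+\alpha)/2}},\qquad
K_-=\sup_{0\le s<t\le1}\frac{|R_m(u;t,s)|_E}{(t-s)^{\alpha/2}\Lambda(t-s)^{m/2}}
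\]
are finite a.s. For $0<r<r'<\infty$ there is a constant $C$, independent of $u$, such that
\[
\|K_+\|_r\le C\|N\|_r,\qquad\|K_-\|_r\le C\|N\|_{r'} .
\]
\end{thm}

The theorem rests on the following local estimate, which we prove afterwards. Its
essential property is that the same exponent $P$ appears on both sides.

\begin{prop}\label{prop:proc}
Let $u\in\cW^{m+1}_p(E)$ with $2<p\le\infty$. For every localizing pair, every $J\in\cJ$
and every $P\ge2$,
\[
\Big\|\pi\sup_{s\le t\text{ in }J}|R_m(u;s,t)|_E\Big\|_P\le C\kappa^{m+1}|J|^{m/2}\,\Gamma,
\qquad
\Gamma:=\Big\|\Big(\int_J\hat F^2dt\Big)^{1/2}+\int_J\hat G\,dt\Big\|_P ,
\]
where $\kappa=\kappa(E,P)$ and $C$ depends only on $m$ and $d$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:proc}]
Fix $P>\max(p,r)$ and take the pair of level $\lambda$. Let $X_J$ be the supremum in
Proposition \ref{prop:proc}. By \eqref{cover},
$K_+^P\le C\sum_J|J|^{-P(m+\alpha)/2}X_J^P$. Since $\alpha/2=1/2-1/p=1-1/\bar p$,
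the proposition and Lemma \ref{lem:sum} give
\[
\E(\pi K_+)^P\le C\,\E\sum_{J\in\cJ}\Big(|J|^{P/p}[\hat F]_{2,J}^P
+|J|^{P/\bar p}[\hat G]_{1,J}^P\Big)\le C\,\E(N\wedge\lambda)^P .
\]
Lemma \ref{lem:tail} now proves the assertions on $K_+$.

Apply these to each $u^\theta$, $|\theta|\le m$, at order $m-|\theta|$, and call the
resulting constants $K_+^\theta$. By \eqref{reversal} and \eqref{Xi},
$K_-\le\Xi\sum_\theta K_+^\theta$. H\"older's inequality completes the proof.
\end{proof}

It remains to prove Proposition \ref{prop:proc}. We first show that multiplying an adapted
process by a \emph{later} iterated integral costs no integrability, even under a supremum.

\begin{lem}\label{lem:product}
Let $Y\ge0$ be continuous and adapted on $J\in\cJ$. For every localizing pair and $P\ge2$,
\[
\Big\|\pi\sup_{s\le t\text{ in }J}Y_s|\cI^\theta_{s,t}|\Big\|_P
\le C_\theta(P|J|)^{|\theta|/2}\,\Big\|\one_A\sup_JY\Big\|_P .
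\]
\end{lem}

\begin{proof}
Put $\xi=\one_A\sup_JY$, which we may assume is in $L^P$. Let $\xi_s$ be the
right-continuous version of $\E[\xi|\cF_s]$, and $\xi^*=\sup_J\xi_s$. Since $Y$ is adapted,
\[
\pi Y_s\le\PP(A|\cF_s)Y_s\le\xi_s .
\]
By right-continuity this holds a.s.\ for all $s\in J$.

For $k\in\mathbb Z$ let $\sigma_k=\inf\{s\in J:\xi_s>2^k\}$. On the event
$\{\sigma_k<\infty\}=\{\xi^*>2^k\}$, let $H_k$ be the supremum of $|\cI^\theta_{s,t}|$ over
$s,t\in[\sigma_k,\sigma_k+|J|]$. If $2^k<\xi_s\le2^{k+1}$, then $\sigma_k\le s$. Hence
\[
\sup_{s\le t\text{ in }J}\xi_s^P|\cI^\theta_{s,t}|^P
\le\sum_k2^{(k+1)P}\one_{\{\sigma_k<\infty\}}H_k^P .
\]
By the strong Markov property and \eqref{Imom},
$\E[H_k^P|\cF_{\sigma_k}]\le C_\theta^P(P|J|)^{P|\theta|/2}$ on $\{\sigma_k<\infty\}$. Finally,
\[
\sum_k2^{(k+1)P}\one_{\{\xi^*>2^k\}}\le2^{P+1}(\xi^*)^P,
\]
and $\|\xi^*\|_P\le2\|\xi\|_P$ by Doob's inequality.
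\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:proc}]
Let $t_0$ be the left endpoint of $J$. For $t\in J$ put
\[
\Pi^\theta_t=\sum_{|\eta|\le m-|\theta|}u^{\eta\theta}_{t_0}\,\cI^\eta_{t_0,t},
\qquad Z^\theta=u^\theta-\Pi^\theta ,
\]
with $\Pi^\theta=0$ when $|\theta|>m$. The definition of $\cI$ gives
$d\Pi^\theta=\sum_{i=0}^d\Pi^{i\theta}\circ dB^i$, that is,
\[
d\Pi^\theta=\Big(\Pi^{0\theta}+\frac12\sum_{i=1}^d\Pi^{ii\theta}\Big)dt
+\sum_{i=1}^d\Pi^{i\theta}dB^i .
\]
Thus the $Z^\theta$ satisfy \eqref{system} on $J$. They have the same derivatives of weight
$m+1$ as $u$, and the same drifts $b^\theta$ for $|\theta|=m$. Also $Z^\theta_{t_0}=0$ for
$|\theta|\le m$. Set
\[
z_k=\max_{|\theta|=k}\Big\|\sup_{t\in J}|Z^\theta_t|_E\one_{\{t\le\tau\}}\Big\|_P .
\]
Applying \eqref{BDG} to the equations stopped at $\tau$, we obtain
\begin{gather*}
z_m\le C\kappa\Gamma,\qquad z_{m-1}\le C|J|^{1/2}(\kappa z_m+\Gamma),\\
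z_k\le C\kappa|J|^{1/2}z_{k+1}+C|J|z_{k+2}\qquad(0\le k\le m-2).
\end{gather*}
The second inequality, needed only for $m\ge1$, uses
$\int_J\hat F\le|J|^{1/2}(\int_J\hat F^2)^{1/2}$. By downward induction,
\begin{equation}\label{zk}
z_k\le C\kappa^{m+1-k}|J|^{(m-k)/2}\,\Gamma,\qquad0\le k\le m .
\end{equation}

By \eqref{chen}, $\Pi^\emptyset_t=\sum_{|\theta|\le m}\Pi^\theta_s\cI^\theta_{s,t}$. Therefore
\[
R_m(u;s,t)=Z^\emptyset_t-\sum_{|\theta|\le m}Z^\theta_s\,\cI^\theta_{s,t}.
\]
As $\tau=1$ on $A$, we have $\|\one_A\sup_J|Z^\theta|_E\|_P\le z_{|\theta|}$. The result
follows from Lemma \ref{lem:product}, \eqref{zk} and $\sqrt P\le\kappa$.
\end{proof}

\section{Pathwise Taylor Expansion for Random Fields}

For $z=(t,x)$ and $z'=(t+\delta,x+h)$ in $[0,1]\times\R^{d'}$, write
\[
\rho=(|\delta|+|h|^2)^{1/2},\qquad\rho_*=(\Lambda(\delta)+|h|^2)^{1/2}\ge\rho .
\]
The following is the main result of the paper.

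\begin{thm}\label{thm:field}
Let $m\ge0$, $2<p<\infty$ and $2\le q<\infty$, and suppose that $\alpha=1-2/p-d'/q>0$.
Let $u\in\cW^{m+1}_{p,q}$. Then, almost surely, the $u^\nu$ with $|\nu|\le m$ are bounded
continuous functions on $[0,1]\times\R^{d'}$, and
\[
K_+=\sup_{0<\rho\le1,\ \delta\ge0}\frac{|R_m(u;z,z')|}{\rho^{m+\alpha}},\qquad
K_-=\sup_{0<\rho\le1,\ \delta<0}\frac{|R_m(u;z,z')|}{\rho^{\alpha}\rho_*^{m}}
\]
are finite. For $0<r<r'<\infty$ there is a constant $C$, independent of $u$, such that
\[
\|K_+\|_r\le C\|N\|_r,\qquad\|K_-\|_r\le C\|N\|_{r'} .
\]
\end{thm}

Again we deduce the theorem from a local estimate. For $J\in\cJ$ put $\e=|J|^{1/2}$ and
\begin{equation}\label{XJ}
X_J=\sup\big\{|R_m(u;(s,x),(t,x+h))|:\ s\le t\text{ in }J,\ x\in\R^{d'},\ |h|\le\e\big\}.
\end{equation}

\begin{prop}\label{prop:field}
Let $u\in\cW^{m+1}_{p,q}$ with $2<p\le\infty$, and let $2<p_1<p$ satisfy
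$\gamma:=1-2/p_1-d'/q>0$. Then the $u^\nu$, $|\nu|\le m$, are a.s.\ bounded and continuous.
For every localizing pair, every $J\in\cJ$ and every $P\ge p_1$,
\[
\|\pi X_J\|_P\le C\kappa^{m+1}\e^{m+1-d'/q}\,\big\|[\hat F]_{p_1,J}\big\|_P .
\]
Here $\kappa=\kappa(L^q,P)$, and $C$ depends only on $m,d,d'$ and a positive lower bound
for $\gamma$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:field}]
Choose $p_1<p$ with $\gamma>0$, and $P>\max(p,r)$. By \eqref{cover},
$K_+^P\le C\sum_J|J|^{-P(m+\alpha)/2}X_J^P$. Note that
$\e^{m+1-d'/q}=|J|^{(m+\alpha)/2+1/p}$. For the pair of level $\lambda$, Proposition
\ref{prop:field} and Lemma \ref{lem:sum} therefore give
\[
\E(\pi K_+)^P\le C\,\E\sum_{J\in\cJ}|J|^{P/p}[\hat F]^P_{p_1,J}\le C\,\E(N\wedge\lambda)^P .
\]
Lemma \ref{lem:tail} proves the assertions on $K_+$.

Let $K_+^\nu$ be the forward constant of $u^\nu$ at order $m-|\nu|$. By \eqref{Xi},
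$|X^\nu_{z,z'}|\le\Xi\rho_*^{|\nu|}$. For $\delta<0$ we apply \eqref{reversal} with $z$ and
$z'$ exchanged, and obtain
\[
|R_m(u;z,z')|\le\sum_{|\nu|\le m}K_+^\nu\rho^{m-|\nu|+\alpha}\,\Xi\rho_*^{|\nu|}
\le\Xi\Big(\sum_{|\nu|\le m}K^\nu_+\Big)\rho^\alpha\rho_*^m .
\]
H\"older's inequality completes the proof.
\end{proof}

\begin{rem}\label{rem:local}
Let $\cO\subset\R^{d'}$ be open. We say that $u$ belongs to $\cW^{m+1}_{p,q}$ \emph{locally}
if $\chi u$ belongs to it for every $\chi\in C_c^\infty(\cO)$. The remainders of $u$ and
$\chi u$ agree when $\chi=1$ near $x$ and $x+h$. So Theorem \ref{thm:field} holds for such
fields when $x$ and $x+h$ range over a compact subset of $\cO$.
\end{rem}

In the rest of this section we prove Proposition \ref{prop:field}, with constants $C$ as
described there. The idea is to mollify $u$ in space at the scale $\e$ of the interval $J$.

Fix $\varphi\in C_c^\infty(\R^{d'})$ with $\int\varphi=1$ and $\int x^\ell\varphi\,dx=0$ for
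$1\le|\ell|\le m$. For $0<a\le1$ put
\[
S_af=a^{-d'}\varphi(\cdot/a)*f,\qquad\Delta_a=S_{a/2}-S_a,\qquad
|f|_{(a)}=a^{-d'/q}\Big(|f|_q+a\sum_{j}|\pa_{x_j}f|_q\Big).
\]
The space $W^{1,q}$ with the norm $|\cdot|_{(a)}$ satisfies \eqref{BDG} with constant
$(d'+1)\kappa$. Moreover,
\begin{align}
|f|_\infty&\le C|f|_{(a)},\label{sob}\\
|S_af|_{(a)}&\le Ca^{k-d'/q}|f|_{k,q},&&-2\le k\le0,\label{S}\\
|\Delta_af|_{(a)}&\le Ca^{k-d'/q}|f|_{k,q},&&-1\le k\le m+1.\label{D}
\end{align}
Here \eqref{sob} is the rescaled Sobolev inequality, whose constant is controlled because
$1-d'/q\ge\gamma$. For $k\le0$, \eqref{S} and \eqref{D} follow from Young's inequality, after
moving derivatives onto the kernel. For $k\ge1$, \eqref{D} follows from Taylor's formula,
since the kernel of $\Delta_a$ and its gradient annihilate polynomials of degree at most $m$.

We need one more inequality. Let $dV=b\,dt+\sum_i\sigma^idB^i$ in $W^{1,q}$, and let
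$J'\subset[0,1]$ be an interval of length $a^2$. Bound $|V_t|_{(a)}$ by
$|V_s|_{(a)}+|V_t-V_s|_{(a)}$, average over $s\in J'$, and use \eqref{BDG} for the integrals
stopped at $\tau$. This gives
\begin{equation}\label{sup}
\Big\|\one_A\sup_{J'}|V|_{(a)}\Big\|_P\le C\kappa\,
\Big\|\Big[\one_{[0,\tau]}\Big(|V|_{(a)}+a^2|b|_{(a)}
+a\sum_i|\sigma^i|_{(a)}\Big)\Big]_{p_1,J'}\Big\|_P .
\end{equation}
Since $V$ enters through its time average, no assumption on initial values is needed.

\begin{lem}\label{lem:high}
For $|\nu|\le m$, the field $u^\nu$ is a.s.\ a continuous process with values in the space of
bounded continuous functions. The process $Y^\nu_t=|u^\nu(t)-S_\e u^\nu(t)|_\infty$ satisfies
\[
\Big\|\one_A\sup_JY^\nu\Big\|_P\le C\kappa\,\e^{m+1-|\nu|-d'/q}\,\big\|[\hat F]_{p_1,J}\big\|_P .
\]
\end{lem}

\begin{proof}
Put $v=u^\nu$ and $k=m+1-|\nu|\ge1$. Then $dv=b\,dt+\sum_i\sigma^idB^i$ with
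\begin{equation}\label{orders}
|v|_{k,q}+|b|_{k-2,q}+\sum_i|\sigma^i|_{k-1,q}\le CF .
\end{equation}
Let $j\ge0$ and $a=2^{-j}\e$, and split $J$ into $4^j$ intervals $J'$ of length $a^2$.
By \eqref{D}, \eqref{sup} and \eqref{orders},
\[
\Big\|\one_A\sup_{J'}|\Delta_av|_{(a)}\Big\|_P
\le C\kappa\,a^{k-d'/q}\big\|[\hat F]_{p_1,J'}\big\|_P .
\]
Since $P\ge p_1$,
\[
\sum_{J'}[\hat F]_{p_1,J'}^P\le\Big(\sum_{J'}[\hat F]_{p_1,J'}^{p_1}\Big)^{P/p_1}
=4^{jP/p_1}[\hat F]^P_{p_1,J}.
\]
Add the $P$-th powers over $J'$, and use \eqref{sob} and $k-d'/q-2/p_1\ge\gamma$. The result is
\[
\Big\|\one_A\sup_J|\Delta_av|_\infty\Big\|_P
\le C\kappa\,2^{-j\gamma}\e^{k-d'/q}\big\|[\hat F]_{p_1,J}\big\|_P .
\]
For every $t$ we have $v-S_\e v=\sum_{j\ge0}\Delta_{2^{-j}\e}v$ as distributions. Summing
over $j$ proves the estimate.

Now take $J=[0,1]$ and the pair of level $\lambda$. The right side is then finite, so the
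series converges uniformly in $(t,x)$ a.s.\ on $\{N\le\lambda\}$. Its terms, and $S_1v$, are
continuous $W^{1,q}$-valued processes. Letting $\lambda\to\infty$ proves the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
Put $w=S_\e u$ and $\Theta=\e^{m+1-d'/q}\|[\hat F]_{p_1,J}\|_P$. Let $z=(s,x)$ and
$z'=(t,x+h)$ be as in \eqref{XJ}. By linearity, $R_m(u)=R_m(u-w)+R_m(w)$.

\emph{Step 1.} We estimate the first part term by term:
\[
|R_m(u-w;z,z')|\le Y^{(\emptyset,0)}_t
+\sum_{|\theta|+|\ell|\le m}\e^{|\ell|}\,Y^{(\theta,\ell)}_s\,|\cI^\theta_{s,t}| .
\]
By Lemmas \ref{lem:product} and \ref{lem:high}, $\pi$ times the supremum of the right side has
$L^P$ norm at most $C\kappa^{m+1}\Theta$.

\emph{Step 2.} Regard each $\pa_x^\ell w$ as a process with values in
$E=(W^{1,q},|\cdot|_{(\e)})$. Expand $w(t,x+h)$ in $h$ by Taylor's formula, and then each
$\pa_x^\ell w(t,x)$ in time. With \eqref{sob} this gives
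\begin{equation}\label{smooth}
|R_m(w;z,z')|\le C\e^{m+1}\sum_{|\ell|=m+1}|\pa^\ell_xw(t)|_E
+C\sum_{|\ell|\le m}\e^{|\ell|}\,|R_{m-|\ell|}(\pa_x^\ell w;s,t)|_E .
\end{equation}
If $|\ell|=m+1$, then $v=\pa_x^\ell u$ satisfies \eqref{orders} with $k=0$. By \eqref{S} and
\eqref{sup},
\[
\e^{m+1}\Big\|\one_A\sup_J|\pa_x^\ell w|_E\Big\|_P\le C\kappa\Theta .
\]
If $|\ell|\le m$, then $\pa_x^\ell w\in\cW^{m-|\ell|+1}_p(E)$. By \eqref{S} with $k=0$, its
derivatives of weight $m-|\ell|+1$ have $E$-norm at most $C\e^{-d'/q}F$. By \eqref{S} with
$k=-1$, the drifts of its derivatives of weight $m-|\ell|$ have $E$-norm at most
$C\e^{-1-d'/q}F$. So the quantity $\Gamma$ of Proposition \ref{prop:proc} is at most
$C\e^{1-d'/q}\|[\hat F]_{p_1,J}\|_P$, and that proposition yields
\[
\e^{|\ell|}\Big\|\pi\sup_{s\le t\text{ in }J}|R_{m-|\ell|}(\pa_x^\ell w;s,t)|_E\Big\|_P
\le C\kappa^{m+1}\Theta .
\]
Inserting both bounds in \eqref{smooth} and adding Step 1 completes the proof.
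\end{proof}

\section{Extension to the Case of Bounded Derivatives}

When $p=\infty$, the derivatives can have their maximal size on every interval. Logarithms
then appear in both directions. Write $F_q$ for the process $F$ of Definition \ref{def:field}.

\begin{thm}\label{thm:bdd}
{\rm(i)} If $u\in\cW^{m+1}_\infty(E)$, there is an a.s.\ finite $K$ such that
\[
|R_m(u;s,t)|_E\le K\Lambda(t-s)^{(m+1)/2}\qquad\text{for all }s,t\in[0,1].
\]
{\rm(ii)} Suppose that $u\in\cW^{m+1}_{\infty,q}$ for all integers $q\ge2$, and that
$F_*=\sup_qF_q\in L^\infty(0,1)$ a.s. Then there is an a.s.\ finite $K$ such that
\[
|R_m(u;z,z')|\le K\Lambda(\rho^2)^{(m+1)/2}\qquad\text{whenever }\rho\le1 .
\]
\end{thm}

The hypothesis of (ii) holds if the following conditions are met almost surely. The fields are
supported in a fixed ball, the $u^\nu$ with $|\nu|\le m+1$ are bounded, and each $b^\theta$
with $|\theta|=m$ is the sum of a bounded function and the divergence of a bounded vector field.

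\begin{proof}
We begin with (ii). Take the pair of level $\lambda$ for $N_t=\|F_*\|_{L^\infty(0,t)}$. For
$J\in\cJ_n$, apply Proposition \ref{prop:field} with $p_1=4$ and $P=q=4d'(n+1)$. Then
$\gamma\ge1/4$ and $\e^{-d'/q}\le2$, and $\kappa\le C\sqrt{n+1}$ by \eqref{diag}. Hence
\[
\big\|\pi|J|^{-(m+1)/2}X_J\big\|_{4d'(n+1)}\le C\lambda(n+1)^{(m+1)/2},
\]
with $C$ independent of $n$. Lemma \ref{lem:levy} and \eqref{cover} prove the forward bound
a.s.\ on $\{\pi>0\}$. The probability of this event tends to one as $\lambda\to\infty$.
The forward bound applies also to each $u^\nu$. The backward bound then follows from
\eqref{reversal} and $|X^\nu_{z,z'}|\le\Xi\Lambda(\rho^2)^{|\nu|/2}$.

For (i), argue in the same way from Proposition \ref{prop:proc}, with $P=2(n+1)$,
$\kappa=C_{E,d}\sqrt P$ and $\Gamma\le\lambda|J|^{1/2}$.
\end{proof}

For $u_t=(B^1_t)^{m+1}$ one has $R_m(u;s,t)=(B^1_t-B^1_s)^{m+1}$. By L\'evy's modulus of
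continuity, the rate in Theorem \ref{thm:bdd} is therefore attained.

\section{Optimality of the Estimates}

\begin{thm}\label{thm:sharp}
Let $m,p,q,\alpha$ be as in Theorem \ref{thm:field}.

{\rm(i)} Let $\psi:(0,1]\to(0,\infty)$ tend to zero at zero. There is $u\in\cW^{m+1}_{p,q}$,
with all moments of $N(u)$ finite, such that almost surely
\begin{align*}
\limsup_{\delta\downarrow0}\ \sup_t\frac{|R_m(u;(t,0),(t+\delta,0))|}
{\psi(\delta)\,\delta^{(m+\alpha)/2}}&=\infty,\\
\limsup_{\delta\downarrow0}\ \sup_t\frac{|R_m(u;(t,0),(t-\delta,0))|}
{\psi(\delta)\,\delta^{\alpha/2}\Lambda(\delta)^{m/2}}&=\infty .
\end{align*}

{\rm(ii)} If $m\ge1$ and $0<r<\infty$, there is $u\in\cW^{m+1}_{p,q}$ with $\E N(u)^r<\infty$
and $\E K_-^r=\infty$.

Both statements also hold in $\cW^{m+1}_p(\R)$, with $\alpha=1-2/p$.
\end{thm}

\begin{proof}
\emph{Step 1: a building block.} Let $\chi\in C_c^\infty(0,1)$ equal $1$ near $1/2$. Let
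$\zeta$ equal $1$ near the origin and be the $x_1$-derivative of a function in
$C_c^\infty(\R^{d'})$. Then $|\zeta(\cdot/\e)|_{-1,q}\le C\e^{1+d'/q}$. Given $0<\e<1$ and a
stopping time $\sigma$ with values in $[0,1-\e^2]\cup\{\infty\}$, put
\[
v(t,x)=\e^\alpha\,\chi\Big(\frac{t-\sigma}{\e^2}\Big)\,\zeta\Big(\frac x\e\Big)\,
\frac{(B^1_t-B^1_\sigma)^m}{m!},
\]
with $v=0$ if $\sigma=\infty$. If $\theta$ consists of $j$ zeros and $i\le m$ ones, set
\[
v^\theta=\e^{\alpha-2j}\,\chi^{(j)}\Big(\frac{t-\sigma}{\e^2}\Big)\,\zeta\Big(\frac x\e\Big)\,
\frac{(B^1_t-B^1_\sigma)^{m-i}}{(m-i)!},
\]
and set $v^\theta=0$ for all other words. By It\^o's formula, \eqref{system} holds with
$b^\theta=v^{0\theta}+\frac12v^{11\theta}$.

Let $H=1+\e^{-1}\sup_{[\sigma,\sigma+\e^2]}|B^1-B^1_\sigma|$ on $\{\sigma<\infty\}$. Since
$\alpha+d'/q=1-2/p$,
\begin{align*}
|\pa_x^\ell v^\theta|_q&\le C\e^{m+1-|\theta|-|\ell|-2/p}H^m&&(|\theta|+|\ell|\le m+1),\\
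|b^\theta|_{-1,q}&\le C\e^{-2/p}H^m&&(|\theta|=m).
\end{align*}
All these fields vanish outside a time interval of length $\e^2$, so $N(v)\le CH^m$. For
processes, omit $\zeta$. The bound $N(v)\le CH^m$ persists, because
$|b^\theta|\le C\e^{\alpha-2}H^m$ for $|\theta|=m$ and $\alpha-2+2/\bar p=0$. Given
$\cF_\sigma$, the law of $H$ does not depend on $\e$ or $\sigma$, and it has all moments.

Put $t^*=\sigma+\e^2/2$. At $(\sigma,0)$ all derivatives of $v$ vanish. At $(t^*,0)$ they are
those of $\e^\alpha(B^1_t-B^1_\sigma)^m/m!$, which the expansion of order $m$ reproduces
exactly, by the binomial formula. Consequently
\begin{align}
R_m(v;(\sigma,0),(t^*,0))&=\e^\alpha(B^1_{t^*}-B^1_\sigma)^m/m!,\label{fwd}\\
R_m(v;(t^*,0),(s,0))&=-\e^\alpha(B^1_s-B^1_\sigma)^m/m!,\qquad s\le\sigma .\label{bwd}
\end{align}

\emph{Step 2: proof of (i).} For $n\ge1$ let $\e_n^2=2^{-n}/M_n$, where $M_n$ is a large
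integer. Let $\sigma_n$ be the first of the times $t=2^{-n}+j\e_n^2$, $1\le j<M_n$, at which
\[
|B^1_t-B^1_{t-\e_n^2}|\ge\e_n\sqrt{\log(1/\e_n)},
\]
and let $\sigma_n=\infty$ if there is none. These $M_n-1$ events are independent. Each has
probability at least $\e_n$ once $\e_n$ is small, and $M_n\e_n\to\infty$ as $M_n\to\infty$.
We can therefore choose $M_n$ so large that
\[
\PP(\sigma_n=\infty)\le2^{-n},\qquad\psi(\e_n^2/2)+\psi(3\e_n^2/2)\le4^{-n}.
\]
Let $v_n$ be the block built from $(\e_n,\sigma_n)$, and put $u=\sum_n2^{-n}v_n$. The series
$\sum_n2^{-n}N(v_n)$ converges in every $L^r(\Omega)$. So the equations \eqref{system} may be
summed, and $u$ lies in the required class. On the time interval $[2^{-n},2^{1-n}]$ we have
$u=2^{-n}v_n$.

By the Borel--Cantelli lemma, almost surely $\sigma_n<\infty$ and
$|B^1_{t_n^*}-B^1_{\sigma_n}|\ge n^{-2}\e_n$ for all large $n$. By \eqref{fwd}, the first
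quotient in (i) at $\delta=\e_n^2/2$ is then at least $c\,2^nn^{-2m}$. By \eqref{bwd} with
$s=\sigma_n-\e_n^2$, the second quotient at $\delta=3\e_n^2/2$ is at least $c\,2^n$.

\emph{Step 3: proof of (ii).} Take $\sigma=\e^2=1/2$ and $u=\xi v$, where $\xi$ is a function
of $B^1_{1/2}$ with $\E|\xi|^r<\infty$ and $\E|\xi|^r|B^1_{1/2}|^{mr}=\infty$. The field $u$ is
adapted, because $v$ vanishes before time $1/2$. Since $H$ is independent of $\xi$, we have
$\E N(u)^r<\infty$. On the other hand, \eqref{bwd} with $s=0$ gives
$K_-\ge c|\xi||B^1_{1/2}|^m$.
\end{proof}

\section{Application to Stochastic PDEs}

Let $\cO\subset\R^{d'}$ be open. Consider the fully nonlinear equation, in It\^o form,
\begin{equation}\label{spde}
du=f(t,x,u,\pa_xu,\pa_x^2u)\,dt+\sum_{i=1}^dg_i(t,x,u,\pa_xu)\,dB^i
\quad\text{on }[0,1]\times\cO,
\end{equation}
with smooth deterministic coefficients $f$ and $g_i$. For its solutions, our hypothesis
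reduces to regularity in $x$ alone. Write $U_k=(\pa_x^\ell u)_{|\ell|\le k}$.

\begin{prop}\label{prop:spde}
Let $m\ge2$, let $p,q$ be as in Theorem \ref{thm:field}, and let $u$ be an adapted solution of
\eqref{spde}. Suppose that, almost surely, $U_m$ is continuous on $[0,1]\times\cO$ and the weak
$x$-derivatives of order $m+1$ belong to $L^{2p}(0,1;L^{2q}_{\rm loc}(\cO))$. Then
$u\in\cW^{m+1}_{p,q}$ locally, so the bounds \eqref{new} hold on compact subsets of $\cO$.
If the derivatives of order $m+1$ are a.s.\ locally bounded on $[0,1]\times\cO$, then the
bound of Theorem \ref{thm:bdd}(ii) holds on compact subsets of $\cO$.
\end{prop}

\begin{proof}
For $k\le m$ let $\cA_k$ be the set of fields $\Phi(t,x,U_k)$ with $\Phi$ smooth. Let
$\cA_{m+1}$ be the set of affine functions of the derivatives of order $m+1$, with coefficients
in $\cA_m$. By the chain rule, $\pa_{x_j}$ maps $\cA_k$ into $\cA_{k+1}$ for $k\le m$.
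Differentiate \eqref{spde} in the sense of distributions. For $|\ell|\le m$, the diffusion
coefficients of $\pa_x^\ell u$ lie in $\cA_{|\ell|+1}$. Its drift lies in $\cA_{|\ell|+2}$ if
$|\ell|<m$, and is a first derivative of an element of $\cA_{m+1}$ if $|\ell|=m$.

Let $v=\Phi(t,x,U_k)$ with $k\le m$. Mollify $U_k$ in $x$ and apply It\^o's formula for each
$x$. When $k=m$, rewrite the drift terms of the form $\Phi'\pa_{x_j}w$ as
$\pa_{x_j}(\Phi'w)-(\pa_{x_j}\Phi')w$. Then integrate against a test function and remove the
mollification. The limit is justified because mollifications of $U_m$ converge locally
uniformly, and those of elements of $\cA_{m+1}$ converge locally in $L^2(dt\,dx)$. We find that
$v$ is an It\^o process with diffusion coefficients in $\cA_{k+1}$. Its drift lies in
$\cA_{k+2}$ if $k<m$. If $k=m$, the drift is a finite sum of terms $\pa_{x_j}w$ and $ww'$ with
$w,w'\in\cA_{m+1}$.

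We can now define $u^{i\theta}$, $b^\theta$ and $u^{0\theta}$ recursively by \eqref{system}.
By induction on the weight, $u^\theta\in\cA_{|\theta|}$. Hence $u^\nu\in\cA_{m+1}$ for
$|\nu|\le m+1$. Elements of $\cA_{m+1}$, and products of two of them, belong to
$L^p(0,1;L^q_{\rm loc})$. This proves the first assertion. Under the last hypothesis they are
locally bounded, so Theorem \ref{thm:bdd}(ii) applies to $\chi u$ for every
$\chi\in C_c^\infty(\cO)$.
\end{proof}

Thus three spatial derivatives suffice for the second order expansion. The sufficient condition
in \cite[Theorem 7.1 and Proposition 7.3]{BMZ}, which also covers random coefficients, asks
for five.

\section{Comparison with \cite{BMZ}}

We finish by showing what our results give under the hypotheses of
\cite[Theorems 4.1 and 5.2]{BMZ}. A process belongs to their class $\cH^{[m+2]}_{p_0}$ if all
its path derivatives $u^\theta$ with $|\theta|\le m+2$ exist and satisfy
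$\sup_{t\le T}\E|u^\theta_t|^{p_0}<\infty$ for every $T$. For a field on $\cO$ the condition is
$\sup_{t\le T}\E\sup_{x\in Q}|u^\nu(t,x)|^{p_0}<\infty$, for all $|\nu|\le m+2$ and all compact
$Q\subset\cO$.

\begin{cor}
Let $p_0>2$ and $u\in\cH^{[m+2]}_{p_0}$.

{\rm(i)} If $u$ is a process, then Theorem \ref{thm:proc} holds with $\alpha=1-2/p_0$. Moreover,
$\E K_+^{p_0}<\infty$, and $\E K_-^r<\infty$ for $r<p_0$. Almost surely,
$|R_m(u;s,t)|\le K\Lambda(t-s)^{(m+1)/2}$ for all $s,t\in[0,1]$, with $K$ finite.

{\rm(ii)} If $u$ is a field, then its continuous version satisfies
\[
\E\sup\big\{|R_m(u;z,z')|^r\rho^{-r(m+\alpha)}:\ 0<\rho\le1,\ x,x+h\in Q\big\}<\infty
\]
for every $0<\alpha<1-2/p_0$, every $0<r<p_0$ and every compact $Q\subset\cO$. If the supremum
is restricted to $\delta\ge0$, then $r=p_0$ is allowed.
\end{cor}

\begin{proof}
By the definition of path derivatives, \eqref{system} holds with
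$b^\theta=u^{0\theta}+\frac12\sum_iu^{ii\theta}$ for all $|\theta|\le m$. In case (i) it follows
that $u\in\cW^{m+1}_{p_0}(\R)$ and $\E N^{p_0}<\infty$, so Theorem \ref{thm:proc} applies. The
derivatives of weight $m+1$ are semimartingales, hence a.s.\ bounded on $[0,1]$, and
$G\in L^2(0,1)$ a.s. So Theorem \ref{thm:bdd}(i) applies as well.

In case (ii), the stochastic Fubini theorem gives \eqref{system} in the sense of distributions.
Hence $\chi u\in\cW^{m+1}_{p_0,q}$ and $\E N(\chi u)^{p_0}<\infty$, for every
$\chi\in C_c^\infty(\cO)$ and every $q\in[2,\infty)$. Choose $q$ with $1-2/p_0-d'/q>\alpha$, and
apply Theorem \ref{thm:field} and Remark \ref{rem:local}. The strict inequality absorbs the
logarithm.
\end{proof}

For example, take $m=2$ and $d'=3$. Condition \eqref{old} requires four derivatives and
$p_0>11$. Under the same type of hypothesis, the corollary requires only $p_0>2$. Theorem
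\ref{thm:field} needs only three derivatives, in $L^p(dt\,dx)$ with $p>5$.

Two limitations should be stated. Theorem \ref{thm:sharp} proves optimality in the classes
$\cW^{m+1}$, and not in the smaller classes $\cH^{[m+2]}_{p_0}$. Also, we have not revisited the
variants with H\"older hypotheses in \cite[Section 6]{BMZ}.

\begin{thebibliography}{99}\small
\bibitem{AC} A. Ananova and R. Cont, Functional representation and functional calculus for
controlled paths, arXiv:2609.06228.
\bibitem{BBM} R. Buckdahn, I. Bulla and J. Ma, Pathwise Taylor expansions for It\^o random
fields, \emph{Math. Control Relat. Fields} 1 (2011), 437--468.
\bibitem{BM} R. Buckdahn and J. Ma, Pathwise stochastic Taylor expansions and stochastic
viscosity solutions for fully nonlinear stochastic PDEs, \emph{Ann. Probab.} 30 (2002),
1131--1171.
\bibitem{BMZ} R. Buckdahn, J. Ma and J. Zhang, Pathwise Taylor expansions for random fields on
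multiple dimensional paths, \emph{Stochastic Process. Appl.} 125 (2015), 2820--2855.
Statements and numbering refer to arXiv:1310.0517 (October 2013).
\bibitem{CK} R. Cont and A. Khaledian, A stochastic Taylor expansion for functionals of
continuous martingales, arXiv:2612.01315.
\bibitem{CW} S. Cox and J. van Winden, Sharp supremum and H\"older bounds for stochastic
integrals indexed by a parameter, arXiv:2409.13615.
\bibitem{DFJS} J. R. Dause, P. K. Friz, A. Jentzen and J. Song, Controlled fields, rough
stochastic calculus, and It\^o--Wentzell--Alekseev--Gr\"obner identities, arXiv:2603.05388.
\bibitem{DT} B. Dupire and V. Tissot-Daguette, Functional expansions, arXiv:2212.13628.
\bibitem{FS} P. K. Friz and B. Seeger, Besov rough path analysis, with an appendix by
P. Zorin-Kranich, arXiv:2105.05978.
\bibitem{FV} P. K. Friz and N. Victoir, \emph{Multidimensional Stochastic Processes as Rough
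Paths}, Cambridge University Press, 2010.
\bibitem{FZ} P. K. Friz and P. Zorin-Kranich, Rough semimartingales and $p$-variation estimates
for martingale transforms, \emph{Ann. Probab.} 51 (2023), 397--441.
\bibitem{HL} M. Hairer and C. Labb\'e, The reconstruction theorem in Besov spaces,
arXiv:1609.04543.
\bibitem{He} L. I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.}
36 (1972), 505--510.
\bibitem{KZ} C. Keller and J. Zhang, Pathwise It\^o calculus for rough paths and rough PDEs with
path dependent coefficients, \emph{Stochastic Process. Appl.} 126 (2016), 735--766.
\bibitem{Kr} N. V. Krylov, An analytic approach to SPDEs, in \emph{Stochastic Partial
Differential Equations: Six Perspectives}, Math. Surveys Monogr. 64, Amer. Math. Soc., 1999,
185--242.
\bibitem{Le} E. Lenglart, Relation de domination entre deux processus, \emph{Ann. Inst.
H. Poincar\'e Sect. B} 13 (1977), 171--179.
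\bibitem{NVW} J. van Neerven, M. Veraar and L. Weis, Stochastic maximal $L^p$-regularity,
\emph{Ann. Probab.} 40 (2012), 788--812.
\bibitem{OV} M. Ondrej\'at and M. Veraar, On temporal regularity of stochastic convolutions in
$2$-smooth Banach spaces, arXiv:1901.01018.
\bibitem{Se} J. Seidler, Exponential estimates for stochastic convolutions in $2$-smooth Banach
spaces, \emph{Electron. J. Probab.} 15 (2010), 1556--1573.
\end{thebibliography}

\end{document}
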